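# Layered Myopic Coding in Large Relay Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $k$-hop myopic decode-forward, introduced by Ong and Motani, a node remembers a message for at most $k$ blocks and decodes from at most $k$ blocks of received signal. We derive a larger achievable rate for the multiple-relay channel under these constraints, by splitting the message into layers that follow different routes and schedules. On Gaussian line networks with path loss, the new rate is $(1-o(1))$ times the capacity at high SNR, already for $k=1$ and uniformly in the number of nodes. In contrast, we show that on a long, equally spaced line the Ong–Motani rate is asymptotically at most half the capacity, for every fixed $k$ and all input distributions. On that line, the gap between the new rate and the capacity is $O(\log\log \mathrm{SNR})$ once $k\ge\log^2\mathrm{SNR}$.

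**Index Terms.** Achievable rates, beamforming, decode-forward, multiple-relay channel, myopic coding.

## I. Introduction

### A. Wireless Relay Networks

When a stream of messages crosses a long chain of wireless relays, many messages are in the air at once, and every relay hears all of them. Raising the transmit power $P$ strengthens the wanted and the unwanted signals alike. The rate at high signal-to-noise ratio (SNR) therefore depends on how this interference is handled.

### B. Omniscient Coding

The decode-forward strategy of Xie and Kumar [2] (see also [3]) removes the interference completely. A relay combines all upstream transmissions and subtracts all downstream ones. On an equally spaced line, this comes within a constant of the capacity. However, the decoding window and the number of stored messages grow with the number of nodes $T$.

### C. Myopic Coding

Ong and Motani [1] limited both quantities to $k$ blocks. Their main theorem [1, Theorem 3] gives an achievable rate, which we call $R_k$. They showed that it stays bounded away from zero on arbitrarily long lines. They also found numerically that its efficiency relative to omniscient coding falls as the SNR rises.

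Later work has studied the outage and diversity of myopic relaying [4]. We know of no earlier improvement of the rate $R_k$ itself.

### D. Contributions

We consider two questions.

- Can $R_k$ be exceeded without more memory or a longer decoding window?
- Must a code with bounded memory lose a fixed fraction of the capacity of a large network at high SNR?

Our answers are as follows.

- We obtain a rate $R_k^*\ge R_k$ for every discrete memoryless multiple-relay channel (Theorem 1).
- We prove that $R_k\le\frac14\log P+O(1)$ on the equally spaced Gaussian line, for fixed $k$ and $T\ge k+2$. With the best selection of relays, the bound for long lines is $\frac13\log P+O(1)$ (Theorem 2). The capacity is $\frac12\log P+O(1)$.
- We prove that $R_1^*\ge(1-o(1))\frac12\log P$, uniformly over all line networks with bounded spacing (Theorem 3). This is the main result, and the coefficient $\frac12$ is the best possible.
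- We bound the gap to capacity on the equally spaced line by $O(\log P/\sqrt k+\log\log P)$, using a code in which every relay decodes the whole message (Theorem 4).

### E. Paper Outline

Section II describes layered myopic coding. Section III states the new rate and bounds the old one. Section IV treats large Gaussian networks, and Section V concludes. The appendices prove Theorems 1, 2 and 4.

## II. Layered Myopic Coding

### A. What Is Layered Myopic Coding?

We keep the three constraints of [1, Definition 1].

- A node forms its transmission from messages that it decoded in the last $k$ blocks.
- It decodes each message from at most $k$ received blocks.
- It discards a decoded message after $k$ blocks.

The code in [1] passes the whole message through the relays one at a time. The constraints do not require this. We split each source message into independent *layers* and apply the constraints to every layer. Several relays may decode a layer in the same block, and a relay may decode different layers with different delays, or ignore some. A node still holds at most $k$ blocks' worth of message bits.

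As in that definition, $k$ counts blocks. In our Gaussian codes, the number of nodes that transmit together grows polylogarithmically in $P$ and is independent of $T$.

### B. Relation to Earlier Strategies

The coding tools behind Theorem 1 are known. Partial decoding is due to Cover and El Gamal [5]. Joint sliding-window decoding in multi-relay networks appears in [6], [7]. Closest in form is the flow decomposition of Ponniah and Xie [8], which gives each source a route with encoding delays and leads to subset conditions like (2) below. Theorem 1 adapts these tools to the myopic constraints.

The Gaussian constructions draw on the signal-level picture of [9] and on superposition of layers meant for different relays, as in [10]. Clusters on several spatial scales were used for a different purpose in [11]. Designing a compact array through the zeros of a polynomial goes back to Schelkunoff [12]. The weights in Appendix C are Lagrange weights on the squares, which Borwein, Erdélyi and Kós [13] used to build polynomials with small coefficients and a zero of high order.

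Lozano, Heath and Andrews [14] showed that out-of-cluster interference makes rates saturate in large fading networks. Our results do not conflict with theirs. Here, as in the static model of [1], the gains are known and follow the path loss law exactly.

## III. Layered Myopic Coding in the Multiple-Relay Channel

### A. Channel Model

Node 1 is the source, node $T$ is the destination, and the other nodes are relays. The channel is memoryless with law $p^*(y_2,\dots,y_T\mid x_1,\dots,x_{T-1})$. Codes and achievable rates are defined as in [1]. We write $\log$ for base 2 and $\ln$ for base $e$.

### B. Notation and Definitions

**Definition 1.** A *plan* consists of the following.

- A finite set of *layers* $\mu$, with rates $R(\mu)$.
- A *delay* $\tau_t(\mu)\in\{1,2,\dots,\infty\}$ for each node $t\ge2$ and each layer. We require $\tau_T(\mu)<\infty$ and set $\tau_1(\mu)=0$.
- A finite set of *carriers* $a$. Each has a nonempty set of layers, called its *load*, and an integer *age* $\sigma_a(\mu)\ge0$ for each layer in the load.

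Let $w_{\mu,c}$ be the $c$-th message of layer $\mu$. Node $t$ obtains it at the end of block $c+\tau_t(\mu)-1$. In block $b$, the codeword of carrier $a$ is indexed by the messages $w_{\mu,b-\sigma_a(\mu)}$ of its load.

We call $\tau_t(\mu)-\sigma_a(\mu)$ the *lead* of layer $\mu$ in carrier $a$ at node $t$. A message with lead $i$ in block $b$ is obtained at the end of block $b+i-1$. For $0\le i\le k$ and a set $\mathcal S$ of layers, define

$$\mathcal A_t(i)=\{a:\text{all leads in }a\text{ at node }t\text{ lie in }(-k,i]\},$$
$$\mathcal A_t(i,\mathcal S)=\{a\in\mathcal A_t(i):\text{some layer of }\mathcal S\text{ has lead }i\text{ in }a\text{ at node }t\}.$$

### C. The Gaussian Multiple-Relay Channel

A *line network* has nodes $1,\dots,T$ in order on a line, with consecutive nodes at most distance 1 apart. It is *equally spaced* if all these distances equal 1. Node $t$ receives

$$Y_t=\sum_{i\ne t,\ i<T}d_{it}^{-s}X_i+Z_t,\qquad s=\eta/2 .$$

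Here $d_{it}$ is the distance between nodes $i$ and $t$, $\eta\ge2$ is the path loss exponent, the $Z_t$ are independent standard Gaussians, and $\mathbb E X_i^2\le P$. If consecutive nodes are at least $d_0$ apart, the cut around the source bounds the capacity by

$$C\le\tfrac12\log(1+2d_0^{-\eta}P).\tag{1}$$

### D. Achievable Rates

The rate of [1, Theorem 3] is

$$R_k=\max_{\pi}\ \sup_{p}\ \min_{2\le t\le T}I\big(U_{\pi(t-k)},\dots,U_{\pi(t-1)};Y_{\pi(t)}\,\big|\,U_{\pi(t)},\dots,U_{\pi(t+k-1)}\big).$$

Here $\pi$ orders the nodes, with $\pi(1)=1$ and $\pi(T)=T$. The variables $U_1,\dots,U_{T-1}$ are independent, and out-of-range variables are constant. Each $X_{\pi(t)}$ is generated separately from $U_{\pi(t)},\dots,U_{\pi(t+k-1)}$.

**Theorem 1.** *Fix a plan and a distribution $p(q)\prod_a p(u_a|q)\prod_{t<T}p(x_t|u_{\mathcal A_t(0)},q)$. Suppose that*

$$\sum_{\mu\in\mathcal S}R(\mu)<\sum_{i=1}^kI\big(U_{\mathcal A_t(i,\mathcal S)};Y_t\,\big|\,U_{\mathcal A_t(i)\setminus\mathcal A_t(i,\mathcal S)},Q\big)\tag{2}$$

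*for every $t\ge2$ and every nonempty $\mathcal S\subseteq\{\mu:\tau_t(\mu)<\infty\}$. Then $\sum_\mu R(\mu)$ is achievable under the $k$-hop myopic constraints. The supremum $R_k^*$ of these rates is nondecreasing in $k$, and $R_k^*\ge R_k$.*

Appendix A contains the proof. The theorem extends to the Gaussian channel by the usual discretization argument [15, Ch. 3].

The following lemma helps to verify (2).

**Lemma 1.** *Let $\mathcal A,\mathcal B$ be disjoint sets of carriers, let $a_1,a_2,\dots$ be distinct elements of $\mathcal A$, and let $\mathcal B_j\subseteq\mathcal B\cup\{a_1,\dots,a_{j-1}\}$. Then*

$$I(U_{\mathcal A};Y_t|U_{\mathcal B},Q)\ge\sum_jI(U_{a_j};Y_t|U_{\mathcal B_j},Q).$$

*Proof.* Apply the chain rule. The carriers are independent given $Q$, so removing carriers from the conditioning cannot increase a term. ∎

In particular, for $k=1$ it suffices to check *successive decoding*. We list carriers whose leads at node $t$ all equal 1 and whose loads partition the layers that $t$ decodes. The total rate of each load must be below the mutual information between its carrier and $Y_t$, given $Q$, $U_{\mathcal A_t(0)}$ and the earlier carriers in the list.

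### E. Performance Comparison

No choice of input distribution removes the loss of $R_k$ at high SNR.

**Theorem 2.** *Consider the equally spaced line.*

*(a) If $T\ge k+2$, then $R_k\le\frac14\log(1+7kP)+\frac\eta4\log(k+1)$.*

*(b) Let $R_k^{\rm sel}$ be the maximum of $R_k$ over all subsets of the relays, with the other relays silent. For $P\ge1$,*

$$\limsup_{T\to\infty}R_k^{\rm sel}\le\tfrac13\log P+\tfrac{\eta+3}6\log(k+1)+1 .$$

Appendix B contains the proof.

## IV. Layered Myopic Coding in Large Multiple-Relay Channels

### A. One-Hop Myopic Coding

**Theorem 3.** *For every $\eta\ge2$ and $\varepsilon>0$ there is a $P_0(\eta,\varepsilon)$ such that, in every line network and for all $P\ge P_0$,*

$$R_1^*\ge(1-\varepsilon)\tfrac12\log P .$$

By (1), for any fixed minimum spacing, $R_1^*/C\to1$ as $P\to\infty$, uniformly in $T$. By Theorem 2, one-hop layered coding asymptotically at least doubles $R_k$ on the equally spaced line, for every fixed $k$ and $T\ge k+2$.

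The idea is to divide the signal range into thin power levels. Each level travels along its own chains of compact relay clusters, and weaker levels use much sparser chains. A strong level can then afford to place nulls on all relays of the weaker levels. A weak level disturbs a stronger one only near its own clusters, and time sharing among shifted chains makes this rare. The rest of this subsection proves the theorem.

#### 1) Parameters

Fix $0<\delta\le1/20$ and let $J=\lceil e^{1/\delta}\rceil$. Choose an integer $N$ so large that, with $\rho=2^N$,

$$\delta N\ge30,\qquad 2J\ln(J+1)\le\delta\ln\rho,\qquad 2\rho^{-1/2}\le\delta/N^2.\tag{3}$$

Put $\Omega=\rho/4$, $\Lambda=4\lceil e^{2N/\delta}\rceil$ and $K=\lfloor(1-3\delta)N\rfloor$. These numbers do not depend on $P$. Next, put

$$E=P^{1/(2N)},\qquad m=\lceil4\ln E\rceil,\qquad r=\lceil\delta\ln E\rceil,\qquad\beta=\lceil\ln E/\ln\rho\rceil,$$
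$$M=r+1+(2J-1)\beta,\qquad\Gamma=\Lambda(J+1)^{2J\beta}.$$

Throughout, $P$ is large in terms of $\delta$ and $\eta$ only. We write $f\lesssim g$ if $f\le E^{o(1)}g$ as $P\to\infty$, uniformly over networks and nodes. By (3),

$$e^M\lesssim E^{2\delta},\qquad\Gamma\lesssim E^\delta,\qquad M<m.\tag{4}$$

Define lengths by $a_1=2$, $\ell_\mu=2\rho ma_\mu$ and $a_{\mu+1}=\Lambda\ell_\mu$, for $1\le\mu\le K$. They are polylogarithmic in $P$, so $\ell_K\lesssim1$.

#### 2) Routes and clusters

Place the destination at $0$ and the source at $-L$. For each even integer $x\in[-L,0]$, choose a node $\langle x\rangle$ within $1/2$ of $x$, with $\langle0\rangle$ the destination. These nodes are distinct.

Let $\mu^*$ be the largest $\mu\in\{1,\dots,K\}$ with $\Omega E^{\mu/s}\le L$, or $0$ if there is none. For $1\le\mu\le\mu^*$ and $1\le\omega<\Omega$, we define *route* $(\mu,\omega)$, of *level* $\mu$. Its base points are the points

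$$x=\Big(j+\frac14+\frac\omega\rho\Big)\ell_\mu,\qquad j=-1,-2,\dots,\qquad\text{that satisfy } x+L\ge\omega E^{\mu/s}.$$

There is at least one, because $\ell_\mu\le E^{\mu/s}$. The *cluster* at $x$ consists of the nodes $\langle x+ia_\mu\rangle$, $1\le i\le m$. The points $x+ia_\mu$ lie in $a_\mu\mathbb Z\setminus\ell_\mu\mathbb Z$, and $ma_\mu<\ell_\mu/\rho$. Hence all clusters of all routes are disjoint. We number the clusters of a route starting from the source side.

Fix a cluster of level $\mu$, and use the local coordinate $z=(\text{position}-x)/\ell_\mu$. Its own nodes have coordinates

$$y_i\in[0,1/\rho],\qquad\rho|y_i-y_j|\ge|i-j|/(4m).\tag{5}$$

Its *targets* are the nodes of the next cluster, which have $z\in[1,1+1/\rho]$. For the last cluster the target is the destination, which has $z\in[1/2,3/4]$.

Its *protected nodes* are the nodes $\langle x'\rangle$ with $x'\in a_{\mu+1}\mathbb Z$. They include the destination and all nodes of routes of levels $\nu>\mu$. Their coordinates lie in $[0.45,0.8]+\mathbb Z$, and at most one of them has $|z|\le\Lambda/4$. If there is such a node and it is not a target, let $\xi$ be its coordinate. Otherwise let $\xi=0$.

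#### 3) Beams

**Lemma 2.** *Every cluster has real weights $c_1,\dots,c_m$, with $\sum|c_i|\le E^{2\delta N}$, such that $G(z)=\sum_ic_i|z-y_i|^{-s}$ satisfies the following.*

*(a) $|G(z)|\ge E^{-5\delta}$ at every target.*

*(b) $|G(z)|\lesssim E^{\delta+2\delta\ln(1/\theta)}|z|^{-s}$ if $|z|\ge\theta$, where $\delta/N^2\le\theta\le1$.*

*(c) $|G(z)|\lesssim E^{-1+3\delta}|z|^{-s}$ if $z\in[j,j+1/\rho]$ for an integer $j\ne0,1$.*

*(d) $|G(z)|\lesssim E^{-N}|z|^{-s}$ if $|z|>\Lambda/4$, and at every protected node that is not a target.*

*Proof.* Let

$$p(u)=u^r(1-\xi u)\prod_{|j|\le J,\ j\ne0,1}(1-ju)^\beta=\sum_hp_hu^h .$$

Then $\deg p\le M$ and $\sum|p_h|\le\Gamma$. Write $(1-u)^{-s}=\sum_hB_hu^h$, where $B_h\ge1$ because $s\ge1$. We choose the weights so that

$$\sum_ic_iy_i^h=p_h/B_h\qquad(0\le h<m).\tag{6}$$

To do so, let $\sum_hL_{ih}v^h$ be the $i$-th Lagrange basis polynomial for the points $\rho y_1,\dots,\rho y_m$. Then $c_i=\sum_hL_{ih}\rho^hp_h/B_h$ solves (6). By (5),

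$$\sum_{i,h}|L_{ih}|\le\sum_{i=1}^m\frac{(8m)^{m-1}}{(i-1)!\,(m-i)!}=\frac{(16m)^{m-1}}{(m-1)!}\le(16e)^m .$$

So $\sum|c_i|\le(16e)^m\rho^M\Gamma\lesssim E^{17+1.4\delta N}$. Since $\delta N\ge30$, this gives $\sum|c_i|\le E^{2\delta N}$.

Let $|z|\ge2\rho^{-1/2}$. Expand $|z-y_i|^{-s}=|z|^{-s}\sum_hB_h(y_i/z)^h$, and note that $|y_i/z|\le\rho^{-1/2}/2$. The terms with $h\ge m$ total at most $\rho^{-m/2}\sum_hB_h2^{-h}=2^s\rho^{-m/2}$ in modulus. Also, $\rho^{-m/2}\le E^{-2N\ln2}$. Thus (6) gives

$$\big||z|^sG(z)-p(1/z)\big|\le2^sE^{2\delta N-2N\ln2}\le E^{-N}.\tag{7}$$

By (3), this covers every $z$ in the lemma, so it remains to bound $p(1/z)$.

For (a), a target has $z\le2$, and each of the $M$ factors of $p(1/z)$ has modulus at least $1/8$. By (4), $8^{-M}\gtrsim E^{-4.2\delta}$.

For (b), we have $|p(1/z)|\le\Gamma\theta^{-M}$. Now use (4).

For (c) with $|j|\le J$, we have $|1/z|\le2$ and $|1-j/z|\le2/\rho$. Hence $|p(1/z)|\le\Gamma2^M\rho^{-\beta}\lesssim E^{3\delta-1}$. If $|j|>J$, then $|z|\ge J$ and $|p(1/z)|\le\Gamma J^{-r}\le\Gamma/E$.

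For (d), if $|z|>\Lambda/4$ then $|p(1/z)|\le\Gamma(\Lambda/4)^{-r}\le\Gamma E^{-2N}$. The only other case is $z=\xi$, where $p(1/z)=0$. ∎

The local coordinates of a fixed node with respect to the clusters of one route differ by nonzero integers. So the sum of $|z|^{-2s}$ over those with $|z|\ge\delta/N^2$ is bounded independently of $T$ and $P$. We may therefore add the squares of the bounds (b)–(d) over a whole route at the cost of a constant factor.

#### 4) The plan

Let $Q=(Q_1,\dots,Q_K)$ be uniform on $\{1,\dots,\Omega\}^K$. Put

$$\gamma=7\delta+2\delta\ln(1/\delta),\qquad R_0=(1-14\delta)(1-\gamma)\log E,\qquad A_\mu=E^{K+2-\mu}.$$

There is one layer $(\mu,q)$, of rate $R_0\Omega^{-K}$, for each $1\le\mu\le K$ and each value $q$ of $Q$ with $q_\mu\ge2$.

- Layer $(\mu,q)$ has its own carrier $V_{\mu,q}$, of age 0, which is standard Gaussian when $Q=q$ and zero otherwise. The source sends $\sum_{\mu,q}E^{\mu+1}V_{\mu,q}$.
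- Route $(\mu,\omega)$ transports the layers $(\mu,q)$ with $q_\mu=\omega+1$. Their total rate is $R_0/\Omega$. On these layers the $i$-th cluster has delay $i$, and the destination has delay one more than the last cluster.
- The $i$-th cluster has a carrier $U$ with this load and age $i$, which is standard Gaussian when $Q_\mu=\omega$ and zero otherwise. Node $j$ of the cluster sends $A_\mu\ell_\mu^sc_jU$, so a node at local coordinate $z$ receives $A_\mu G(z)U$.
- The first cluster of route $(\mu,\omega)$ also has delay 1 on the layers $(\nu,q)$ with $\nu>\mu$ and $q_\mu=\omega+1$.
- The destination has delay 1 on the layers $(\nu,q)$ with $\nu>\mu^*$.

All other delays are infinite, and all other relays are silent. Note that a route is silent while it receives from the source.

The source uses power at most $KE^{2K+2}$, and a relay uses power $\lesssim E^{2(K+1+2\delta N)}$. Both are below $P=E^{2N}$.

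#### 5) Reception rates

We check successive decoding at each node. *Amplitude* means standard deviation given $Q$. Suppose that, on a set of values of $Q$ of probability $\alpha$, the amplitude of a carrier is at least $E^{1-\gamma}$ times that of the remaining interference and noise. Then its mutual information exceeds $\alpha(1-\gamma)\log E$.

*The first cluster of route $(\mu,\omega)$.* Let $Q=q$ with $q_\mu=\omega+1$. The node is protected from all levels $\nu<\mu$. It lies within $\omega E^{\mu/s}+2\ell_\mu$ of the source. Every active route of level $\nu\ge\mu$ starts at least $(\omega+1)E^{\mu/s}$ from the source, and hence more than $\Lambda\ell_K/4$ from the node. By Lemma 2(d), the relays and the noise together have amplitude $\lesssim1$.

The gain from the source is $g\ge\Omega^{-s}E^{-\mu}$. The node decodes the carriers $V_{\nu,q}$ that exist, in the order $\nu=K,\dots,\mu$. At step $\nu$ the signal has amplitude $gE^{\nu+1}$, and the rest has amplitude $\lesssim gE^\nu+1\lesssim gE^\nu$. The ratio is $\gtrsim E$, which supports the rate $R_0\Omega^{-K}$.

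*A later cluster of route $(\mu,\omega)$.* The node cancels the carrier of its own cluster and decodes that of the previous cluster. Let $Q_\mu=\omega$. Call $Q$ *good* if, for each $1\le i\le\mu^*-\mu$, the node is at least $(\delta/i^2)\ell_{\mu+i}$ from the set

$$\big(\mathbb Z+\tfrac14+Q_{\mu+i}/\rho\big)\ell_{\mu+i}.$$

At most $2\rho\delta/i^2+1$ values of $Q_{\mu+i}$ violate this. So, by (3), the conditional probability that $Q$ is not good is at most

$$\sum_{i=1}^N\Big(\frac{8\delta}{i^2}+\frac4\rho\Big)\le14\delta .$$

For good $Q$, the amplitudes are as follows.

- The wanted carrier has amplitude at least $A_\mu E^{-5\delta}$, by Lemma 2(a).
- The rest of the route contributes $\lesssim A_\mu E^{-1+3\delta}$, by Lemma 2(c).
- The levels $\nu<\mu$ and the noise contribute $\lesssim1\le A_\mu/E$, by Lemma 2(d).
- The source contributes $\lesssim E^{K+1}E^{-\mu}=A_\mu/E$.
- Level $\mu+i$ contributes $\lesssim A_\mu E^{-i+\delta+2\delta\ln(i^2/\delta)}$, by Lemma 2(b). This is at most $A_\mu E^{-1+\delta+2\delta\ln(1/\delta)}$, since $4\delta\ln i\le i-1$.

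The ratio is $\gtrsim E^{1-6\delta-2\delta\ln(1/\delta)}$, and so it is at least $E^{1-\gamma}$. This occurs with probability at least $(1-14\delta)/\Omega$, which supports the rate $R_0/\Omega$.

*The destination.* By Lemma 2(d), all clusters other than last clusters contribute amplitude $\lesssim1$. The destination decodes the carriers of the last clusters in the order $\mu=1,\dots,\mu^*$.

An active carrier of level $\mu$ has amplitude at least $A_\mu E^{-5\delta}$. The later levels contribute $\lesssim A_\mu E^{-1+3\delta}$, by Lemma 2(b) with $\theta=1/2$. The source contributes $\lesssim E^{K+1-\mu^*}\le A_\mu/E$. The ratio is $\gtrsim E^{1-8\delta}$, which suffices because $\gamma>8\delta$.

If $\mu^*<K$, the gain from the source is $L^{-s}\ge\Omega^{-s}E^{-\mu^*-1}$. After removing the last clusters, the destination decodes $V_{\nu,q}$ for $\nu=K,\dots,\mu^*+1$, exactly as a first cluster does.

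Thus (2) holds at every node, and

$$R_1^*\ge K\Big(1-\frac1\Omega\Big)R_0\ge(1-4\delta)(1-\delta)(1-14\delta)(1-\gamma)\,\tfrac12\log P .$$

The coefficient of $\frac12\log P$ tends to 1 as $\delta\to0$. This proves Theorem 3. ∎

### B. Extending to $k$-Hop Myopic Coding

Ong and Motani suggested that a moderate $k$ could come close to omniscient decode-forward in a large network. On the equally spaced line the omniscient rate [2] is $R_{\rm omni}=\frac12\log(1+P)$. Indeed, the first node to decode can receive no more, and independent Gaussian inputs attain this value. If the suggestion is required to hold at all SNRs at once, it fails for $R_k$ and holds for $R_k^*$.

**Corollary 1.** *On the equally spaced line, $\inf_{P,T}R_k/R_{\rm omni}\le\frac12$ for every $k$, whereas*

$$\liminf_{k\to\infty}\ \inf_{P,T}R_k^*/R_{\rm omni}\ge1 .$$

*Proof.* The first claim follows from Theorem 2(a). For the second, Theorem 3 covers all large $P$. For bounded $P$, take independent Gaussian inputs $X_t=U_t$ of power $P$ in $R_k$. The interference from outside the view has power at most $3P/k$. By concavity, $R_k^*\ge R_k\ge R_{\rm omni}/(1+3P/k)$. ∎

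More memory also gives an explicit gap to capacity, without partial decoding.

**Theorem 4.** *There is a constant $c=c(\eta)$ such that, on the equally spaced line, for all $T$, $k$ and $P\ge16$,*

$$R_k^*\ge\Big(1-\frac{\pi}{\sqrt{2k}}\Big)\tfrac12\log P-c\log\log P .$$

*The bound is attained with every relay decoding every layer.*

Appendix C contains the proof. For $k=\lceil\log^2P\rceil$ and $T\ge k+2$, we obtain $R_k^*\ge C-O(\log\log P)$, while $R_k\le C/2+O(\log\log P)$.

## V. Conclusion

We derived a myopic decode-forward rate that contains the rate of Ong and Motani. On Gaussian line networks, it approaches the capacity in ratio at high SNR, with one block of memory and for any number of relays. The constant-factor loss of the earlier strategy is therefore not forced by the myopic constraints.

The Gaussian results are asymptotic, and the threshold $P_0$ in Theorem 3 is very large. They also rely on coherent transmission and exactly known path loss gains. We do not know whether a fixed $k$ can achieve the capacity within an additive constant independent of $P$ and $T$.

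## Appendix A: Proof of Theorem 1

We send $B$ messages of each layer in $B+\tau_{\max}-1$ blocks of length $n$, where $\tau_{\max}$ is the largest finite delay. Messages with indices outside $1,\dots,B$ equal 1. The rate loss vanishes as $B\to\infty$.

### A. Codebook Generation

Draw $q^n$ i.i.d. from $p(q)$. For each carrier $a$ and each tuple of messages of its load, independently draw a codeword from $\prod_jp(u_{aj}|q_j)$. As in [1], generate $k$ independent codebooks in this way and use them cyclically.

### B. Encoding

During a block, node $t$ holds all messages whose leads lie in $(-k,0]$. It therefore knows the codewords of $\mathcal A_t(0)$. It generates its input symbol by symbol from $p(x_t|u_{\mathcal A_t(0)},q)$.

### C. Decoding

At the end of block $b$, node $t$ seeks the tuple $v$ of messages $w_{\mu,b+1-\tau_t(\mu)}$ with $\tau_t(\mu)<\infty$. In block $b-i+1$, a message carried by $\mathcal A_t(i)$ is of one of three kinds.

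- If its lead is at most 0, the node held it during that block.
- If its lead is in $[1,i-1]$, the node has decoded it since and still holds it.
- If its lead is $i$, it is a component of $v$.

The node declares the unique $v$ for which, for every $i=1,\dots,k$, the codewords of $\mathcal A_t(i)$ in block $b-i+1$ are jointly typical with $q^n$ and that block's output.

As in [1], the tests are carried out with lists. When a block arrives, the node uses the messages it then holds to list the typical values of the messages with positive lead. The lists are kept for at most $k$ blocks, so no discarded message is needed again. For $k=1$, no list is kept.

### D. Achievable Rates and Probability of Error Analysis

To bound the probability of a first error, we may supply every node with the true earlier messages. The true $v$ passes all tests with probability tending to 1.

Consider a candidate that is wrong exactly on the layers in $\mathcal S$. In test $i$, its codewords for $\mathcal A_t(i,\mathcal S)$ are independent of the transmitted codewords and the output, given $q^n$. Its other codewords are the transmitted ones. By the joint typicality lemma [15, Ch. 2], it passes with probability at most $2^{-n(I_i-\epsilon)}$. Here $I_i$ is the $i$-th term of (2), and $\epsilon>0$ can be made arbitrarily small.

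The $k$ tests use independent codebooks, so these probabilities multiply. There are at most $2^{n\sum_{\mathcal S}R(\mu)}$ such candidates. By (2) and the union bound over sets, nodes and blocks, the error probability tends to 0.

Increasing $k$ enlarges both sets of carriers in each term of (2) and adds a term. Since the carriers are independent given $Q$, the right side does not decrease.

Finally, take one layer, constant $Q$, delays $\tau_{\pi(t)}=t-1$, and carriers $U_{\pi(j)}$ of age $j-1$. At node $\pi(t)$ the right side of (2) is

$$\sum_{i=1}^kI\big(U_{\pi(t-i)};Y_{\pi(t)}\,\big|\,U_{\pi(t-i+1)},\dots,U_{\pi(t+k-1)}\big).$$

By the chain rule this is the term in $R_k$. Hence $R_k^*\ge R_k$. ∎

## Appendix B: Proof of Theorem 2

Fix a subset of relays, an order $\pi$ and a distribution. Let $R$ be the resulting minimum in the definition of $R_k$. Let $U'$ collect all auxiliary variables except $U_1$, let $X$ collect all inputs, and put

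$$\phi(g)=I(X_1;gX_1+Z\mid U'),$$

where $Z$ is an independent standard Gaussian. The function $\phi$ is nondecreasing for $g>0$. For $g\le1$, the differential entropies satisfy $h(X_1+Z|U')\le h(X_1+Z/g|U')$. Hence $\phi(1)\le\phi(g)+\log(1/g)$.

Given $U'$, the relay inputs are independent of $(U_1,X_1)$. Revealing them and $U'$ to node $\pi(2)$, whose gain from the source is at most 1, gives $R\le\phi(1)$.

Now let node $t$ have position at least $k+2$ in the order, and let $x$ be its distance from the source. Its term in $R_k$ does not involve $U_1$, so

$$R\le I(U';Y_t)=I(X;Y_t)-I(X;Y_t|U')\le I(X;Y_t)-\phi(x^{-s}).$$

Inputs at least $k$ positions apart are independent. Therefore

$$\operatorname{Var}Y_t\le1+(2k-1)P\sum_{i\ne t}d_{it}^{-\eta}\le1+7kP .$$

Combining these bounds,

$$2^{4R}\le(1+7kP)\,x^\eta.\tag{8}$$

If all relays are used, one of the $k+1$ nodes nearest to the source has position at least $k+2$. So we may take $x\le k+1$, which proves (a).

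For (b), suppose that a node among the first $k+2$ in the order is at least distance $D$ from all its predecessors. The variables that it decodes enter only the inputs of those predecessors. Revealing its own and all later auxiliary variables and inputs gives

$$2^{2R}\le1+(k+1)^2PD^{-\eta}.\tag{9}$$

If at most $k+1$ nodes are used, then (9) holds with $D=(T-1)/k$, and this bound on $R$ tends to 0 as $T\to\infty$.

Otherwise, let $x$ be the distance of $\pi(k+2)$ from the source. The farthest distance reached by the order rises from 0 to at least $x$ in $k+1$ steps. So (9) holds with $D=x/(k+1)$. Together with (8), this gives

$$2^{4R}(2^{2R}-1)\le(1+7kP)(k+1)^{\eta+2}P .$$

For $P\ge1$, either $R<1/2$ or $2^{6R}\le16(k+1)^{\eta+3}P^2$. This proves (b). ∎

## Appendix C: Proof of Theorem 4

The parameters of this appendix are separate from those of Section IV, and implied constants depend only on $\eta$. Let $r=\max\{3,\lceil\frac14\ln P\rceil\}$. We may assume $k\le2r^2$, because $R_k^*$ is nondecreasing in $k$ and $(\log P)/r=O(1)$.

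Put $m=\lceil2r^2/k\rceil$. Place node $t$ at $t-1$, and let cluster $j$ consist of the nodes at $(j-1)m+1,\dots,jm$. The destination lies in the last cluster $j_T$, which may be incomplete.

### A. Beams

For $0\le i\le r$ let

$$c_i=\frac{(r!)^2}{\prod_{0\le l\le r,\ l\ne i}(l^2-i^2)},\qquad G(z)=\sum_{i=0}^rc_i|z+i^2|^{-s}.$$

Then $c_0=1$, and $|c_i|=2(r!)^2/((r-i)!(r+i)!)\le2$ for $i\ge1$. Thus $\sum c_i^2\le5r$.

The Hermite–Genocchi formula states that the divided difference of a smooth function $f$ at $x_0,\dots,x_r$ equals $\mathbb Ef^{(r)}(\sum\theta_ix_i)/r!$, where $\theta$ is uniform on the simplex. Apply it to $f(x)=x^{-s}$ and $x_i=|z+i^2|$, for $z>0$ or $z<-r^2$. We get

$$|G(z)|=(r!)^2B_r\,\mathbb E\Big[\Big(\sum\theta_ix_i\Big)^{-s-r}\Big],\qquad B_r=\prod_{i=1}^r\Big(1+\frac{s-1}i\Big)\in[1,(er)^{s-1}].$$

In particular, $|G|$ decreases on $z>0$. For $s=1$ the expectation equals $1/\prod x_i$. Hence, for all $s\ge1$,

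$$(\max x_i)^{1-s}\le|G(z)|\,\frac{\prod x_i}{(r!)^2}\le(er)^{s-1}(\min x_i)^{1-s}.$$

Now use $\prod_{i\ge1}(1+m/i^2)=\sinh(\pi\sqrt m)/(\pi\sqrt m)\le e^{\pi\sqrt m}$ and $r!\le e\sqrt r\,(r/e)^r$. They give

$$|G(m)|\ge(m+r^2)^{-s}e^{-\pi\sqrt m},\qquad|G(z)|\le\frac{e^2re^{-2r}}{|z|}\quad(|z|\ge2r^2).\tag{10}$$

### B. Encoding

Put

$$P_1=\frac{P}{5r}(m+r^2)^{-\eta}e^{-2\pi\sqrt m},\qquad A=5rm^\eta,\qquad j_0=\lceil2\eta k^2\rceil,\qquad j_1=\lfloor(P_1/A)^{1/\eta}\rfloor .$$

Since $\sqrt m\le r\sqrt{2/k}+1$,

$$\log P_1\ge\big(1-\pi/\sqrt{2k}\big)\log P-O(\log r).\tag{11}$$

Both $A$ and $j_0$ are $r^{O(1)}$. If $j_1\le j_0$, the claimed bound is therefore nonpositive for a suitable $c$. So assume $j_1>j_0$. The plan has constant $Q$ and standard Gaussian carriers.

- The layers are $\mu=j_0,\dots,j_1-1$, with rates just below $\frac r{r+1}\cdot\frac\eta2\log(1+1/\mu)$.
- Cluster $j$ has delay $k+\max\{0,j-\mu\}$ on layer $\mu$.
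- Carrier $V_\mu$ has load $\{\mu\}$ and age 0. The source sends it with power $A((\mu+1)^\eta-\mu^\eta)$. The total power is at most $P_1\le P$.
- For $j_0\le j<j_T$, carrier $U_j$ holds all layers $\mu\le j$, with ages $k+j-\mu$. For $0\le i\le r$, the node at $jm-i^2$ adds $\sqrt{P/(5r)}\,c_iU_j$ to its input.

The nodes that send $U_j$ lie in clusters $j-k+1,\dots,j$, where its leads are in $(-k,0]$. A node uses each weight $c_i$ at most once, so its power is at most $P$.

### C. Decoding and Achievable Rates

Fix a node $t$ in cluster $j$, and treat nonexistent carriers as zero. The carriers $U_j,\dots,U_{j+k-1}$ belong to $\mathcal A_t(0)$. All leads in $U_{j-i}$ equal $i$, and $V_\mu$ has lead $k$ for $\mu\ge j$.

Carriers $U_{j'}$ with $j'\notin[j-k,j+k-1]$ arrive with gains $\sqrt{P/(5r)}\,G(z)$, at distinct integers $z$ with $|z|\ge km\ge2r^2$. By (10), their total power is at most $\frac{2e^4r}{5(2r^2-1)}<4$. With the noise it is at most 5.

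Split $\mathcal S$ into $\mathcal S'=\{\mu\in\mathcal S:\mu<j\}$ and the remainder $\mathcal S''$, and let $\mu_0=\min\mathcal S'$. By Lemma 1, the right side of (2) is at least

$$\sum_{i=1}^{\min\{k,\,j-\mu_0\}}I_i+\sum_{\mu\in\mathcal S''}I\big(V_\mu;Y_t\,\big|\,V_{>\mu},U_{j-k},\dots,U_{j+k-1}\big),$$

where $I_i=I(U_{j-i};Y_t|U_{j-i+1},\dots,U_{j+k-1})$. The first sum is absent if $\mathcal S'$ is empty.

For $\mu\in\mathcal S''$, the node is within $\mu m$ of the source. So the signal-to-interference-plus-noise ratio of $V_\mu$ is at least

$$\frac{A((\mu+1)^\eta-\mu^\eta)}{A\mu^\eta+5(\mu m)^\eta}=\frac r{r+1}\big((1+1/\mu)^\eta-1\big).$$

By concavity of the logarithm, its term exceeds $R(\mu)$.

Now let $\mathcal S'$ be nonempty, and put $j_*=\min\{j,j_1\}>j_0$. The source, the distant carriers and the noise have total power at most $P_1j^{-\eta}+5\le2P_1j_*^{-\eta}\le P_1$. By (10) and the monotonicity of $|G|$, carrier $U_{j-1}$ arrives with power at least $P_1$, and none of $U_{j-2},\dots,U_{j-k}$ is stronger. There are two cases.

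- If $\mu_0\le j-k$, the first sum is at least $\frac12\log(j_*^\eta/2)\ge\frac\eta2\log(j_*/j_0)$. This exceeds the total rate of all layers $\mu<j$.
- If $\mu_0>j-k$, the total rate of $\mathcal S'$ is below $\frac\eta2\log(1+k/j_0)\le\frac12\log(1+1/k)\le I_1$.

So (2) holds, and

$$R_k^*\ge\frac r{r+1}\cdot\frac\eta2\log\frac{j_1}{j_0}\ge\tfrac12\log P_1-O(\log r).$$

Together with (11), this proves Theorem 4. ∎
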